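\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\AAA{{\mathbb A}}
\def\cO{\mathcal{O}}
\def\cY{\mathcal{Y}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Singularities of pairs on regular schemes via jets}
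\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $Y$ be a closed subscheme of a smooth complex variety $X$ of dimension
$n$, and let $Y_m$ be its $m$th jet scheme. Musta\c{t}\u{a} proved in
\cite{Mu} that $(X,q\cdot Y)$ is log canonical exactly when
$\dim Y_m\leq(m+1)(n-q)$ for all $m$, and Kawamata log terminal exactly when
these inequalities are strict. He also showed that one value of $m$, read off
from a log resolution, suffices. Our goals are to extend this criterion to all
regular schemes, with no ground field, and to bound the value of $m$
independently of a resolution.

If $X$ is flat over $\ZZ_p$, then jets with values in $\FF_p[t]/(t^{m+1})$ see
only the special fiber. We use instead all truncated discrete valuation rings
at once. Let $x\in Y$ be a point whose residue field $k$ has characteristic
$p>0$, and let $S$ be a perfect $k$-algebra. An $S$-valued $m$-jet of $Y$ at
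$x$ consists of $a_1,\ldots,a_m\in S$ and a homomorphism
$$\cO_{Y,x}\longrightarrow W(S)[t]/(t^{m+1},\ p-[a_1]t-\cdots-[a_m]t^m)$$
lifting $\cO_{Y,x}\to S$. In residue characteristic zero we use ordinary jets.
These jets form a scheme $Y_m(x)$. If $X$ is regular and $n=\dim\cO_{X,x}$, we
put
$$\cd_xY_m=n+\codim(Y_m(x),X_m(x)).$$
When $k$ is perfect of characteristic $p$, this equals $(m+1)n-\dim Y_m(x)$.
Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a connected regular Noetherian scheme, $Y\neq X$ a closed
subscheme, and $q>0$.
\begin{enumerate}
\item The pair $(X,q\cdot Y)$ is log canonical if and only if
$\cd_xY_m\geq(m+1)q$ for all $x\in Y$ and $m\geq0$.
\item It is Kawamata log terminal if and only if all these inequalities are
strict.
\end{enumerate}
If $X$ is excellent, then in (1) it is enough to consider closed points.
\end{theorem}

Mixed characteristic, ramification and imperfect residue fields are all
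allowed. Log resolutions are not known to exist in this generality.
Nevertheless, each single jet scheme locates the log canonical threshold at $x$
in an interval of length at most $n/m$.

\begin{theorem}\label{error}
In the setting of Theorem~\ref{main}, let $x\in Y$, $n=\dim\cO_{X,x}$ and
$c=c_x(X,Y)$. For every $m\geq0$,
$$(m+1)c\ \leq\ \cd_xY_m\ \leq\ mc+n.$$
If the residue field is perfect of positive characteristic, this reads
$$m(n-c)\ \leq\ \dim Y_m(x)\ \leq\ (m+1)(n-c).$$
Both bounds are sharp for every $m$.
\end{theorem}

In large residue characteristic, one value of $m$ decides log canonicity for
all pairs.

\begin{theorem}\label{uniform}
Given $n$ and $q>0$, there are $\epsilon>0$ and $p_0$ with the following
property. Let $(X,Y)$ be as above, and let $x\in Y$ be a point with
$\dim\cO_{X,x}=n$ and perfect residue field of characteristic $p>p_0$. Then
$c_x(X,Y)\notin(q-\epsilon,q)$. Moreover, for any fixed $m\geq n/\epsilon$, we
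have $c_x(X,Y)\geq q$ if and only if $\dim Y_m(x)\leq(m+1)(n-q)$.
\end{theorem}

Finally, over $\CC$ we find the order of magnitude of the first $m$ that
computes the threshold exactly. Such an $m$ decides both parts of
Musta\c{t}\u{a}'s criterion for every $q$.

\begin{theorem}\label{degree}
For every $n$ there is a constant $C_n$ with the following property. If
$\emptyset\neq Y\subsetneq\AAA^n_{\CC}$ is defined by polynomials of degree at
most $d$, then
$$\dim Y_m=(m+1)(n-c(\AAA^n,Y))$$
for some $m$ with $m+1\leq C_nd^n$. For all $n$ and $d$ there is such a $Y$
for which the least possible $m+1$ is $d^n$.
\end{theorem}

These results leave some questions open. We do not prove that
Theorem~\ref{uniform} holds for small $p$, or that in positive residue
characteristic the threshold is always attained at a finite level. The constant
$C_n$ is not explicit, and we do not know whether one can take $C_n=1$.

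Over $\CC$, Musta\c{t}\u{a}'s theorem was extended to minimal log
discrepancies in \cite{EMY}, and recast as a correspondence between cylinders
and valuations in \cite{ELM}. The work closest to ours is that of Zhu
\cite{Zh}, who proved the correspondence and the threshold formula for smooth
varieties over a perfect field; see also \cite{IR}. For a fixed discrete
valuation ring, the Greenberg transform \cite{Gr} leads to a theory of motivic
integration \cite{Seb}, but it does not determine the threshold
(Example~\ref{cusp}). Letting the ring vary is suggested by Serre's mass
formula \cite{Ser}. In characteristic zero, the gap in Theorem~\ref{uniform} is
due to de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}. Musta\c{t}\u{a} and
Nakamura \cite{MN} showed in that case that boundedly many jet schemes test log
canonicity.

The basic observation is that the coefficients of a regular system of
parameters can be prescribed freely, and that they determine $a_1,\ldots,a_m$.
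Thus $X_m(x)$ is an affine space. We measure an arc by the height of its prime
ideal, which gives a short change of variable formula for a blowing-up.
Theorem~\ref{main} then follows by Zhu's induction. For Theorems~\ref{error}
and~\ref{uniform} we degenerate the source of the jets. In the first case a
double cover breaks into two sheets, as in \cite{GHS}. In the second case two
points collide, as in \cite{BD}.

The first section fixes the terminology for pairs. The second constructs the
jet schemes and proves the change of variable formula. Theorems~\ref{main}
and~\ref{error} are proved in the third section, and Theorems~\ref{uniform}
and~\ref{degree} in the last one.

\section{Log canonical pairs on regular schemes}

Throughout, $X$ is a connected regular Noetherian scheme and $Y\neq X$ is a
closed subscheme. For $x\in Y$ we write $(R,\fm,k)$ for the local ring
$\cO_{X,x}$, $n\geq1$ for its dimension, and $\fa$ for the ideal of $Y$.

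Let $R\subseteq R'$ be a birational extension of regular local rings,
essentially of finite type. We denote by $\Delta_{R'/R}$ an equation of the
relative canonical divisor, that is, a generator of the zeroth Fitting ideal of
$\Omega_{R'/R}$. It is multiplicative in towers. If $x_1,\ldots,x_n$ are
regular parameters of $R$, a localization of $R[x_2/x_1,\ldots,x_n/x_1]$ at a
prime containing $x_1$ is a \emph{quadratic transform} of $R$. For it we have
$\Delta=x_1^{n-1}$.

A \emph{divisor $E$ with center $x$} is a discrete valuation ring $\cO_E$ of
the function field which dominates $R$ and is essentially of finite type over
$R$. Its log discrepancy is $A(E)=1+\ord_E\Delta_{\cO_E/R}$. A
\emph{divisorial valuation} is $v=e\cdot\ord_E$ with $e$ a positive integer,
and we put $A(v)=eA(E)$.

By Zariski's lemma, $\cO_E$ is reached from $R$ by finitely many quadratic
transforms. Indeed, suppose that $a/b\in\cO_E$, with $a\in R$ and $b\in\fm$.
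In the quadratic transform dominated by $\cO_E$, both $a$ and $b$ are divisible
by $x_1$, and dividing lowers $\ord_E(b)$. So every element of $\cO_E$ lies in
one of the successive transforms, and we apply this to finitely many
generators.

\begin{definition}
The pair $(X,q\cdot Y)$ is \emph{log canonical} if $A(E)\geq q\ord_E(Y)$ for
all $E$, and \emph{Kawamata log terminal} if all these inequalities are strict.
For $x\in Y$ we put
$$c_x(X,Y)=c(\fa)=\inf\{A(E)/\ord_E(\fa)\mid E\text{ has center }x\},$$
and we put $c(X,Y)=\inf_{x\in Y}c_x(X,Y)$.
\end{definition}

On an excellent scheme this is the usual log canonical threshold at $x$, by the
next proposition.

\begin{proposition}\label{closed}
If $R$ is excellent and $x'\in Y$ specializes to $x$, then
$c_x(X,Y)\leq c_{x'}(X,Y)$.
\end{proposition}

\begin{proof}
We may assume that $x'$ is a prime $\fp$ with $\dim R/\fp=1$. Let $E$ have
center $x'$, and realize it on a model of finite type over $R_{\fp}$. Let $Q$
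be the local ring of the model at a general closed point of $E$. It is regular,
with parameters $y_1,\ldots,y_{n-1}$ such that $y_1$ defines $E$. Let $O$ be a
discrete valuation ring obtained by localizing the normalization of $R/\fp$ in
the residue field of $Q$.

There is a local $R$-subalgebra $B\subset Q$, essentially of finite type and
containing the $y_i$, such that its image in that field is $O=B/\fq$ and
$Q=B_{\fq}$. To construct it, multiply generators of the model by a high power
of an element of $\fm\setminus\fp$, adjoin the $y_i$ and lifts of generators of
$O$, and localize.

Let $z\in B$ lift a uniformizer of $O$, and choose $N$ with
$z^N\fq\subseteq(y_1,\ldots,y_{n-1})+\fq^2$. Adjoin to $B$ the elements of
$\fq/z^{N+1}$ and the $y_i'=y_i/z^{2N+1}$. Let $Q'$ be the localization at the
inverse image of the maximal ideal of $O$. The kernel $\fq'$ of $Q'\to O$
satisfies $\fq'=(y_1',\ldots,y'_{n-1})+\fq'^2$, so the $y_i'$ generate it.
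Since $Q'_{\fq'}=Q$, the ring $Q'$ is regular, with parameters
$z,y_1',\ldots,y_{n-1}'$.

Let $v_l$ be the monomial valuation with weight $l$ on $y_1'$ and weight $1$ on
the other parameters. It is divisorial with center $x$, and
$v_l(h)=l\ord_E(h)+O(1)$ for each nonzero $h\in Q'$. Hence
$$A(v_l)=l+n-1+v_l(\Delta_{Q'/R})=lA(E)+O(1),$$
and $A(v_l)/v_l(\fa)$ tends to $A(E)/\ord_E(\fa)$.
\end{proof}

\section{Jet schemes and change of variable without a ground field}

We first assume that the residue characteristic is $p>0$. For a perfect
$\FF_p$-algebra $S$, let $W(S)$ be its ring of Witt vectors, and let $[c]$ be
the Teichm\"uller lift of $c\in S$. Since we will degenerate the source of a
jet, we allow more general sources than $W(S)[t]/(t^{m+1})$.

\begin{definition}
A \emph{test algebra} over $S$ is a $W(S)$-algebra $T$ with an ideal $N$,
admitting a basis $e_0=1,e_1,\ldots,e_m$ with the following properties. Each
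$N_l=\sum_{i\geq l}W(S)e_i$ is an ideal, $N=N_\rho$ for some $\rho\geq1$, and
$N\cdot N_l\subseteq N_{l+1}$ for all $l$. For $\alpha\in N$ we put
$T_\alpha=T/(p-\alpha)$.
\end{definition}

Multiplication by $p-\alpha$ acts on $N_l/N_{l+1}\simeq W(S)$ as multiplication
by $p$, which is injective. It follows that every element of $T_\alpha$ has a
unique expression $\sum_l[c_l]e_l$ with $c_l\in S$. We call the $c_l$ its
\emph{digits}. In particular,
\begin{equation}\label{rigid}
p-\beta\in(p-\alpha)\quad\text{implies}\quad T_\beta=T_\alpha
\qquad(\alpha,\beta\in N).
\end{equation}

Let $B$ be a ring, $J$ an ideal containing $p$, and $S$ a perfect
$B/J$-algebra. A \emph{$T$-jet} of $(B,J)$ consists of a quotient $T_\alpha$ of
$T$ and a homomorphism $\gamma\colon B\to T_\alpha$ whose reduction modulo $N$
is the composite $B\to S\to T/(N,p)$. This notion is functorial in $S$ and does
not depend on the basis.

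Now suppose that $B$ is Noetherian, that $J$ is generated by a regular sequence
$x_1,\ldots,x_r$, and that $B/J$ is a field or a polynomial ring over a field.
Let $(b_j)$ be a family in $B$, possibly infinite, lifting a $p$-basis of
$B/J$.

\begin{proposition}\label{coordinates}
The digits of the $\gamma(x_i)$ and the $\gamma(b_j)$ in positions
$\rho,\ldots,m$ can be prescribed arbitrarily, and they determine the $T$-jet
uniquely.
\end{proposition}

\begin{proof}
Let $C$ be the $p$-adically complete flat lift of $B/J$. It is a Cohen ring, or
the completion of a polynomial ring over one. After lifting the $p$-basis, each
$C/p^l$ is formally \'etale over $(\ZZ/p^l)[b_j]$. We obtain a surjection
$C[[x_1,\ldots,x_r]]\to\widehat B$ onto the $J$-adic completion, compatible
with the $b_j$. Choose $g=\sum x_ig_i$ mapping to $p$. Comparing the graded
rings for the ideal $(x_1,\ldots,x_r)$ gives
\begin{equation}\label{cohen}
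\widehat B=C[[x_1,\ldots,x_r]]/(p-g).
\end{equation}

Every jet kills a power of $J$. By formal \'etaleness, for each $T_\alpha$ the
prescribed digits define a unique $\gamma_\alpha\colon C[[x]]\to T_\alpha$ with
the required reduction modulo $N$. We must show that $\gamma_\alpha(g)=p$ for
exactly one quotient $T_\alpha$.

This is clear if $N=0$. Otherwise, by induction, exactly one quotient $T'$ of
$T/N_m$ has this property. Let $\xi_i\in N$ be the element with the digits
prescribed for $x_i$. Let $\eta_i\in T$ lift the image of $g_i$ in $T'$, and
put $\beta=\sum\xi_i\eta_i$. Since $N\cdot N_m=0$, we have
$\gamma_\alpha(g)=\beta$ whenever $T_\alpha/N_m=T'$. By (\ref{rigid}), the only
candidate is $T_\beta$. It is a solution, because $p=\beta$ in $T'$ and hence
$T_\beta/N_m=T'$, again by (\ref{rigid}).
\end{proof}

Thus the $T$-jets are parametrized by the spectrum of the perfection of a
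polynomial ring. We refer to such a scheme simply as an affine space. By
considering the universal jet, we see that the digits of $\gamma(h)$ are
regular functions on it, for every $h\in B$. Its origin is the jet
$B\to S\to T/p$, whatever the basis.

In residue characteristic zero we fix a subfield $k_0\subseteq R$, such as
$\QQ$ or a ground field, and require homomorphisms to be $k_0$-linear. We then
read $W(S)=S$, $[c]=c$ and $T_\alpha=T$, omit perfections, and replace the
$p$-basis by a transcendence basis over $k_0$, including the polynomial
variables. Proposition~\ref{coordinates} holds because
$\widehat B=(B/J)[[x]]$. The arguments in the rest of this section and in the
next one apply unchanged.

\smallskip

Taking $T=W(S)[t]/(t^{m+1})$ and $N=(t)$, the jets of $(R,\fm)$ form an affine
space $X_m(x)$. Those that kill $\fa$ form a closed subscheme $Y_m(x)$, which
depends only on $\widehat{\cO}_{Y,x}$. If $k$ is perfect of characteristic $p$,
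there are no $b_j$ and $\dim X_m(x)=mn$. In general $Y_m(x)$ is defined by
finitely many equations in finitely many variables. In questions of codimension
we may therefore discard the remaining variables.

The space of arcs is $X_\infty(x)=\varprojlim X_m(x)$. An arc takes values in a
ring whose elements have unique expansions $\sum_{l\geq0}[c_l]t^l$. In this
ring $t$ is a nonzerodivisor, and an element is a unit if and only if $c_0$ is.
If $S$ is a field, it is a discrete valuation ring, and we put
$\ord_\gamma(h)=\ord_t\gamma(h)$.

A \emph{contact locus} is a set of arcs defined by finitely many conditions
$\ord_\gamma(\fb_i)\geq m_i$, for ideals $\fb_i\subseteq\fm$. We use the same
name for its image at a finite level that determines these conditions. The
substitution $t\mapsto[\lambda]t$ multiplies the $l$th digits by $\lambda^l$
and preserves contact loci. Letting $\lambda$ tend to $0$, we get:
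\begin{equation}\label{origin}
\text{every irreducible component of a contact locus contains the origin.}
\end{equation}

For a field-valued arc $\gamma$, let $\hgt(\gamma)$ be the height of the
corresponding prime ideal, and put
$$\cd_R(\gamma)=n+\hgt(\gamma).$$
Then $\cd_xY_m$ is the minimum of $\cd_R(\gamma)$ over the arcs with
$\ord_\gamma(\fa)\geq m+1$.

In a polynomial ring in any set of variables over a Noetherian ring, the height
of a prime is the supremum of the heights of its contractions to finitely many
variables. Perfection does not change heights. Two familiar rules therefore
remain valid. Dividing by a variable that lies in the prime lowers the height
by one. The height of a prime is the height of its contraction to the base ring
plus its height in the fiber. The first rule gives
\begin{equation}\label{snc}
\cd_R(\gamma)\geq\ord_\gamma(x_1)+\cdots+\ord_\gamma(x_n)
\end{equation}
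for all regular parameters $x_1,\ldots,x_n$.

\begin{proposition}\label{change}
Let $\gamma$ be a field-valued arc of $R$ with $\ord_\gamma(\fm)<\infty$. Then
$\gamma$ extends to an arc of a unique quadratic transform $R'$, and
$$\cd_R(\gamma)=\cd_{R'}(\gamma)+\ord_\gamma(\Delta_{R'/R}).$$
\end{proposition}

\begin{proof}
Say $e=\ord_\gamma(\fm)=\ord_\gamma(x_1)$, and let
$B=R[x_2/x_1,\ldots,x_n/x_1]$. Then $B/(x_1)$ is a polynomial ring over $k$, so
Proposition~\ref{coordinates} applies to $(B,(x_1))$.

Let $Z$ be the locally closed subscheme of arcs of $(R,\fm)$ for which $x_1$
maps to $t^e$ times a unit and all the $x_i$ map into $(t^e)$. Let $Z'$ be the
scheme of arcs of $(B,(x_1))$ for which $x_1$ maps to $t^e$ times a unit. Since
$t$ is a nonzerodivisor, restriction $Z'(S)\to Z(S)$ is bijective for every
$S$. Hence $Z'\simeq Z$. Let $h$ be the common height of $\gamma$ on these two
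schemes.

The scheme $Z$ is open in the locus where $n(e-1)$ coordinates vanish, so
$\cd_R(\gamma)=ne+h$. In the same way, $\gamma$ has height $e-1+h$ among the
arcs of $(B,(x_1))$. Let $\fq$ be its image in $\Spec B/(x_1)$, and let
$R'=B_{\fq}$. The fiber over $\fq$ is the space of arcs of $R'$, and $\fq$ has
height $\dim R'-1$ in $B/(x_1)$. The second rule gives
$\cd_{R'}(\gamma)=e+h$. Since $\ord_\gamma(\Delta_{R'/R})=(n-1)e$, the formula
follows.
\end{proof}

We close this section with the semicontinuity statement used in our
degenerations.

\begin{lemma}\label{limit}
Let $\cY$ be a closed subset of an affine space over $\Spec k[s]$, defined by
finitely many equations. Suppose that its generic fiber is nonempty and that
every component of this fiber contains the origin. Then the codimension of the
fiber at $s=0$ is at most that of the generic fiber.
\end{lemma}

\begin{proof}
We may work in finitely many variables. The closure of a component of the
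generic fiber contains the zero section, so it meets $s=0$. By Krull's
principal ideal theorem, the intersection has the dimension of that component.
\end{proof}

\section{Jet schemes of log canonical and log terminal pairs}

The following extends \cite[Theorem A]{Zh} to every regular local ring.

\begin{proposition}\label{arcs}
If $\cd_R(\gamma)$ is finite, then $v=\ord_\gamma$ is a divisorial valuation
with center $x$, and $A(v)\leq\cd_R(\gamma)$. Conversely, every divisorial
valuation with center $x$ comes from an arc for which equality holds.
\end{proposition}

\begin{proof}
By (\ref{snc}), $\ord_\gamma(\fm)$ is finite. If $n\geq2$,
Proposition~\ref{change} extends $\gamma$ to a quadratic transform on which
$\cd$ is strictly smaller. After finitely many steps we reach a discrete
valuation ring $\cO_E$. Then $\ord_\gamma=e\cdot\ord_E$ for some $e\geq1$, and
$$\cd_R(\gamma)=\cd_{\cO_E}(\gamma)+e(A(E)-1)\geq eA(E)$$
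by (\ref{snc}).

Conversely, given $E$ and $e$, take the generic arc of $\cO_E$ along which a
uniformizer has order $e$. It satisfies $\cd_{\cO_E}(\gamma)=e$. By Zariski's
lemma and Proposition~\ref{change}, its restriction to $R$ satisfies
$\cd_R(\gamma)=eA(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{arcs} gives
\begin{equation}\label{formula}
\cd_xY_m=\min\{A(v)\mid v\text{ divisorial with center }x,\ v(\fa)\geq m+1\}.
\end{equation}
If the pair is log canonical, each $v$ on the right satisfies
$A(v)\geq qv(\fa)\geq(m+1)q$. Conversely, assume the inequalities in (1). Let
$E$ have center $x\in Y$, and put $m+1=\ord_E(\fa)$. Then
$$A(E)\geq\cd_xY_m\geq q\ord_E(\fa).$$
Divisors with center outside $Y$ impose no condition, since $A(E)\geq1$. This
proves (1), and the same argument with strict inequalities proves (2).

Applied at a single point, the argument shows that
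\begin{equation}\label{threshold}
c_x(X,Y)=\inf_{m\geq0}\frac{\cd_xY_m}{m+1}.
\end{equation}
The last assertion of the theorem follows from this and
Proposition~\ref{closed}.
\end{proof}

\begin{remark}\label{classical}
Let $X$ be smooth over a perfect field, which we take as $k_0$ in
characteristic zero. Up to perfection, $X_m(x)$ is the fiber of the usual jet
scheme $X_m$ over the point $x$. Therefore
$$\codim(Y_m,X_m)=\min_{x\in Y}\cd_xY_m,$$
and Theorem~\ref{main} contains the criteria of \cite{Mu} and \cite{Zh}. For
any $X$, if a divisor $E$ computes $c(X,Y)$ and $\ord_E(Y)$ divides $m+1$, then
(\ref{formula}) gives $\min_x\cd_xY_m=(m+1)c(X,Y)$.
\end{remark}

For the proof of Theorem~\ref{error}, put $H_m=\codim(Y_m(x),X_m(x))$.

\begin{proposition}\label{double}
We have $H_{2m}\geq2H_m$ for every $m\geq1$.
\end{proposition}

\begin{proof}
Let $S$ be the perfection of $k[s]$, and put
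$$T=W(S)[t,y]/(y^2-ty-[s]t,\ t^my,\ t^{m+1}),\qquad N=(t,y).$$
This is a test algebra with basis $1,y,t,ty,\ldots,t^{m-1}y,t^m$. Let $\cY$ be
the set of $T$-jets of $(R,\fm)$ that kill $\fa$.

Over the generic point, $y+[s]$ is a unit and $t=y^2/(y+[s])$. Thus $T$ becomes
$W[y]/(y^{2m+1})$, where $W$ is the Witt ring of the base. The generic fiber of
$\cY$ is therefore a base change of $Y_{2m}(x)$. By (\ref{origin}) and
Lemma~\ref{limit}, the fiber $\cY_0$ at $s=0$ has codimension at most $H_{2m}$.

At $s=0$, put $t_1=y$ and $t_2=t-y$. The algebra becomes
$$W[t_1,t_2]/(t_1t_2,\ t_1^{m+1},\ t_2^{m+1}).$$
Use the basis $1,t_1,\ldots,t_1^m,t_2,\ldots,t_2^m$. Setting $t_2=0$ or
$t_1=0$ gives two $m$-jets, whose coordinates are the two halves of the
original coordinates. By Proposition~\ref{coordinates}, this identifies the
space of $T$-jets at $s=0$ with $X_m(x)\times X_m(x)$. Under this
identification, $\cY_0\subseteq Y_m(x)\times Y_m(x)$. Hence $\cY_0$ has
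codimension at least $2H_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{error}]
The lower bound is part of (\ref{threshold}). For every $E$ with center $x$,
formula (\ref{formula}) gives
$$(l+1)c\leq n+H_l\leq\lceil(l+1)/\ord_E(\fa)\rceil\,A(E).$$
Therefore $H_l/l$ tends to $c$. For $m\geq1$, Proposition~\ref{double} gives
$H_m/m\leq H_{2^jm}/(2^jm)$ for all $j$. Hence $H_m\leq mc$, which is the upper
bound. The case $m=0$ is clear.

The lower bound is an equality for $\fa=\fm^{m+1}$, where $H_m=0$ and
$c=n/(m+1)$. The upper bound is an equality when $Y$ is regular of codimension
$r$, where $H_m=mr$ and $c=r$.
\end{proof}

Two consequences drawn in \cite{Mu} extend at once. Over $\CC$ the second is an
inequality of Demailly and Koll\'ar \cite{DK}.

\begin{corollary}\label{intrinsic}
If $k$ is perfect of characteristic $p$, then
$$n-c_x(X,Y)=\lim_{m\to\infty}\frac{\dim Y_m(x)}{m}$$
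depends only on $\widehat{\cO}_{Y,x}$. For arbitrary $k$ and nonzero ideals
$\fa,\fb\subseteq\fm$, we have $c(\fa+\fb)\leq c(\fa)+c(\fb)$.
\end{corollary}

\begin{proof}
Both assertions follow from $c=\lim H_m/m$. For the second, the jets killing
$\fa+\fb$ form the intersection of two contact loci in an affine space. By
(\ref{origin}), its codimension is at most the sum of their codimensions.
\end{proof}

\begin{example}\label{cusp}
Let $X=\Spec\ZZ_2[u]$, $Y=V(u^2+4)$ and $x=(2,u)$. With $p=2$ and $y=u+2$, the
equation becomes $y^2-p^2y+p^3$. This is a cusp, and the usual three
blowing-ups give $c_x(X,Y)=5/6$.

Let $a$ and $b$ be the orders of $p$ and $y$ along an arc. If $3a\neq2b$, the
equation has order $\min\{3a,2b\}$. So $Y_5(x)$ is given by $a\geq2$ and
$b\geq3$. It has dimension $7=6(2-5/6)$, and thus computes the threshold. On
the other hand, an unramified ring has $a=1$, so that $Y$ has no points over
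$W(\overline{\FF}_2)/p^4$. This shows that the ring must be allowed to vary.
\end{example}

\section{The log canonical threshold via one jet scheme}

We begin with a convexity property. A related convexity, for filtrations in
characteristic zero, was proved by Xu and Zhuang \cite{XZ} using multiplier
ideals.

\begin{proposition}\label{convex}
Suppose that $k$ is perfect of characteristic $p$. Then the sequence
$g(l)=l\cdot c(\fa+\fm^l)$, $l\geq1$, is convex, and $g(l)/l$ decreases to
$c(\fa)$.
\end{proposition}

\begin{proof}
The second assertion holds because, for each $v$ with center $x$, we have
$v(\fa+\fm^l)=v(\fa)$ when $l\gg0$.

Let $v$ and $v'$ be divisorial with center $x$. We claim that there is another
such valuation $u$ with
\begin{equation}\label{sum}
A(u)\leq A(v)+A(v'),\qquad
u(\fb)\geq v(\fb)+v'(\fb)\quad\text{for }\fb=\fa,\fm.
\end{equation}

Let $S$ be the perfection of $k[s]$. Put $P=t(t-[s])$, and choose
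$M\geq\max\{v(\fa),v'(\fa)\}$. Then $T=W(S)[t]/(P^M)$, with $N=(P)$, is a test
algebra with basis $1,t,P,tP,\ldots$ and $\rho=2$. For $1\leq i,j\leq M$, its
quotient by $t^i(t-[s])^j$ is also a test algebra. A basis is given by
successive partial products of the linear factors, starting with $1,t,P$.
Consequently the conditions
$$\gamma(\fb)\subseteq(t^{v(\fb)}(t-[s])^{v'(\fb)}),\qquad\fb=\fa,\fm,$$
express the vanishing of finitely many digits. They define a closed set $\cY$
of $T$-jets.

Over the generic point, $T$ is a product of two truncated polynomial rings. The
generic fiber of $\cY$ is then a product of two contact loci. By
Proposition~\ref{arcs}, it has codimension at most $A(v)+A(v')-2n$. Its
components contain the origin, as in (\ref{origin}), so Lemma~\ref{limit} gives
the same bound at $s=0$.

At $s=0$, the $T$-jets are the $(2M-1)$-jets whose digits in position one
vanish. They form a subspace of codimension $n$ in $X_{2M-1}(x)$. We thus find
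an arc with $\cd_R(\gamma)\leq A(v)+A(v')$ and with the required orders along
$\fa$ and $\fm$. Proposition~\ref{arcs} now gives (\ref{sum}).

Let $l\geq2$. After replacing $v$ and $v'$ by multiples, we may assume that
$$v(\fa+\fm^{l-1})=r(l-1),\qquad v'(\fa+\fm^{l+1})=r(l+1)$$
for the same $r$. Then $v(\fm),v'(\fm)\geq r$, so $u(\fa+\fm^l)\geq2rl$. It
follows that $2g(l)\leq A(v)/r+A(v')/r$. Taking the infimum over $v$ and $v'$
gives $2g(l)\leq g(l-1)+g(l+1)$.
\end{proof}

The next proof uses limits of ideals, in the manner of \cite{dFM} and
\cite{dFEM}. Proposition~\ref{convex} takes the place of the connectedness
theorem.

\begin{proof}[Proof of Theorem~\ref{uniform}]
The second assertion follows from the first and Theorem~\ref{error}. Indeed, if
$c\geq q$, then $\cd_xY_m\geq(m+1)q$. If $c\leq q-\epsilon$ and
$m\epsilon\geq n$, then $\cd_xY_m\leq mc+n\leq mq$.

Suppose that the first assertion fails. Then there are pairs $(R_i,\fa_i)$,
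with perfect residue fields $k_i$ of characteristic $p_i\to\infty$, such that
$c_i=c(\fa_i)<q$ and $c_i\to q$. Put $W_i=W(k_i)$. By (\ref{cohen}),
$\widehat R_i$ is a quotient of $W_i[[x_1,\ldots,x_n]]$. Replace $R_i$ by this
ring and $\fa_i$ by its inverse image. By Corollary~\ref{intrinsic}, this adds
one to $c_i$, so we also replace $q$ by $q+1$.

Fix a nonprincipal ultrafilter, to which ``almost all'' will refer. The
ultraproduct $V$ of the $W_i$ is a henselian local ring containing $\QQ$. Its
maximal ideal is generated by $\pi=(p_i)$, and it contains a coefficient field
$K$. Sending $x_0$ to $\pi$ identifies the ultraproduct of the rings
$R_i/\fm_i^l$ with
$$K[x_0,\ldots,x_n]/(x_0,\ldots,x_n)^l.$$
The images of the $\fa_i$ define compatible ideals in these rings. They come
from an ideal $\fa$ of $K[[x_0,\ldots,x_n]]$. Put
$$g_i(l)=l\cdot c(\fa_i+\fm_i^l),\qquad g(l)=l\cdot c(\fa+\fm^l).$$

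We claim that, for each $l$, we have $g_i(l)=g(l)$ for almost all $i$. Regard
$\fb=\fa+\fm^l$ as an ideal of $K[x_0,\ldots,x_n]$ supported at the origin.
Take a log resolution $Z\to\AAA^{n+1}_K$ of $x_0\fb$ that is an isomorphism
away from the origin. Let $E_j$ be the exceptional divisors, and write
$$\fb\cO_Z=\cO_Z(-\textstyle\sum a_jE_j),\qquad
K_{Z/\AAA^{n+1}}=\sum b_jE_j.$$
Spread these data out over a finitely generated subring $\Lambda\subset K$. We
arrange that $Z$ is smooth over $\Lambda$, that the divisor of $x_0$ has
relative simple normal crossings, and that each $E_j$ maps onto
$\Spec\Lambda$. For almost all $i$, the inclusion $\Lambda\subset V$ gives a
map $\Lambda\to W_i$. Base change along this map and impose $x_0=p_i$. We
obtain a proper morphism $Z_i\to\AAA^n_{W_i}$, which is an isomorphism away
from the closed point $(p_i,x_1,\ldots,x_n)$. For almost all $i$, the ideal
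$\fb$ specializes to the ideal determined by $\fa_i+\fm_i^l$.

Consider a closed point of $Z\otimes_\Lambda W_i$ over that point. The
equations of the components of ${\rm div}(x_0)$ through it, together with
$p_i$, are part of a regular system of parameters. Since $x_0$ lies in the
ideal generated by those equations, the same holds with $p_i-x_0$ in place of
$p_i$. Hence $Z_i$ is regular, and the $E_j$ cut out on it nonempty reduced
divisors with simple normal crossings. Fitting ideals commute with base change,
so $Z_i$ is a log resolution with the same numbers $a_j$ and $b_j$. Reduced
normal crossing pairs are log canonical, by (\ref{snc}) and
Proposition~\ref{arcs}. Both thresholds therefore equal $\min_j(b_j+1)/a_j$,
which proves the claim.

Next, there are $\sigma$, $\tau$ and $l_0$ such that $g(l)=\sigma l+\tau$ for
$l\geq l_0$. If $\fa=0$, then $g$ is constant. Otherwise take a log resolution
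of $\fa\fm$ over $K[[x_0,\ldots,x_n]]$, which exists in characteristic zero
\cite{Te}, and call its divisors $F_j$. Then $g(l)$ is the minimum of
$\sum\nu_jA(F_j)$ over the real vectors $\nu\geq0$ such that
$$\bigcap_{\nu_j>0}F_j\neq\emptyset,\qquad
\sum\nu_j\ord_{F_j}(\fm)\geq1,\qquad\sum\nu_j\ord_{F_j}(\fa)\geq l.$$
This is the minimum of finitely many linear programs. It is thus piecewise
affine in $l$, with finitely many pieces.

For each $l$ and almost all $i$ we have $g(l)/l=g_i(l)/l\geq c_i$. Hence
$g(l)/l\geq q$ for all $l$, and so $\sigma\geq q$. On the other hand,
$g_i(l_0+1)-g_i(l_0)=\sigma$ for almost all $i$. Proposition~\ref{convex} now
gives
$$c_i=\lim_{l\to\infty}g_i(l)/l\geq\sigma\geq q,$$
a contradiction.
\end{proof}

For Theorem~\ref{degree} we use three results on complex projective varieties.
\begin{enumerate}
\item[(a)] For a reduced divisor $D$ on $\PP^n$, there is a projective
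birational morphism $\pi\colon Z\to\PP^n$ such that $(Z,B)$ is log canonical
and $K_Z+B$ is $\pi$-ample. Here $B$ is the sum of the strict transform of $D$
and all the exceptional divisors \cite{OX}.
\item[(b)] If $(Z,B)$ is log canonical of dimension $n$, the cone theorem
holds, and each $(K_Z+B)$-negative extremal ray contains a curve $C$ with
$-(K_Z+B)\cdot C\leq2n$ \cite[Theorem 1.1]{Fu}.
\item[(c)] There is $\delta_n>0$ such that $(K_F+\Gamma)^{n-1}\geq\delta_n$ for
every log canonical pair $(F,\Gamma)$ of dimension $n-1$ with $K_F+\Gamma$
ample and with coefficients in $\{1-1/r\mid r\geq1\}\cup\{1\}$
\cite[Theorem 1.3]{HMX}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{degree}]
Put $c=c(\AAA^n,Y)\leq n$. By Remark~\ref{classical}, it is enough to find a
divisor $E$ that computes $c$ and has $\ord_E(Y)\leq C_nd^n$. This is clear for
$n=1$, so let $n\geq2$.

The equations of $Y$ define a linear system of degree $d$ on $\PP^n$. Let
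$D=D_1+\cdots+D_{n+1}$ be a sum of general members, and put $t=c/(n+1)<1$.
Apply Bertini's theorem on a log resolution of the base ideal. It shows that
$c(\AAA^n,D)=t$, and that every divisor $E$ computing this threshold satisfies
$\ord_E(D_i)=\ord_E(Y)$ for all $i$. Such an $E$ therefore computes $c$.

Apply (a) to $D_{\rm red}$. Some component $E$ of $B$ that meets
$\pi^{-1}(\AAA^n)$ computes $c(\AAA^n,D)$. Otherwise, for some $t'>t$, the
divisor $\pi^*(K_{\PP^n}+t'D)-K_Z$ would be at most $B$ over $\AAA^n$. Then
$(\AAA^n,t'D)$ would be log canonical, which is false.

Let $H$ be the pull-back of a general hyperplane. A $(K_Z+B)$-negative curve is
not contracted by $\pi$, so $K_Z+B+2nH$ is nef by (b). Since $K_Z+B+lH$ is
ample for $l\gg0$, the divisor
$$M=K_Z+B+(2n+1)H$$
is ample. Let $F$ be the normalization of $E$. By adjunction,
$M|_F\sim_{\QQ}K_F+\Gamma$, where $\Gamma$ is the sum of the different of $B-E$
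and a general member of the free linear system $|(2n+1)H|_F|$. The pair
$(F,\Gamma)$ is log canonical. Since $B$ is reduced, its coefficients are as in
(c). Hence $E\cdot M^{n-1}\geq\delta_n$.

The divisor $\pi^*D_1-\ord_E(Y)E$ is effective, so
$$\ord_E(Y)\,\delta_n\leq\pi^*D_1\cdot M^{n-1}=d\,H\cdot M^{n-1}.$$
Now $H$ maps birationally onto a hyperplane, and volume does not decrease under
push-forward. The push-forward of $M|_H$ has degree at most
$(n+1)d+n\leq(2n+1)d$. We conclude that
$$\ord_E(Y)\leq\frac{(2n+1)^{n-1}}{\delta_n}\,d^n.$$

For the last assertion, take
$$Y=V(x_2-x_1^d,\ \ldots,\ x_n-x_{n-1}^d,\ x_n^d)\simeq
\Spec\CC[x_1]/(x_1^{d^n}).$$
Here $\dim Y_m=m+1-\lceil(m+1)/d^n\rceil$, so $n-c=1-1/d^n$. The equality in
the theorem holds exactly when $d^n$ divides $m+1$.
\end{proof}

\end{document}
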